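# Estimating Wasserstein distances and dependence coefficients faster than the plug-in estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of the 2-Wasserstein distance $W$ between an arbitrary law on $[0,1]^d$, $d\ge3$, observed through $n$ independent draws, and a reference law with a positive Hölder density. The plug-in estimator has worst-case error at least of order $n^{-1/d}$. With $h=(n\log n)^{-1/d}$, we construct an estimator whose risk is of order at most $h+h^aW^{1-a}$ for some $a>0$, and we prove that an error of order $h$ is unavoidable. Distances of size $\varepsilon$ can thus be estimated to any prescribed relative accuracy from a sample of size of order $\varepsilon^{-d}/\log(1/\varepsilon)$, and this order is sharp. For $d\ge5$, a variant improves on the plug-in rate by a power of $\log n$, uniformly over all laws. The risk bounds extend to the square root of the nonparametric dependence coefficient of Mordant and Segers, with unknown margins. The proof rests on a representation of $W^2$ as a sum, over scales and locations, of functions of a few local masses.

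*Keywords:* Dependence coefficient; Minimax rate; Optimal transport; Sample size enlargement; Tolerant testing

## 1. Introduction

A coefficient of dependence is of little use unless it can be estimated. For two random vectors, Mordant and Segers (2022) proposed the squared 2-Wasserstein distance between the joint law and the product of its margins, divided by the largest value that the margins permit. Lacking a sampling theory, they turned to a covariance-based substitute and left nonparametric estimation open. Related coefficients are due to Nies et al. (2021) and Wiesel (2022), and Catalano and Lavenant (2025) give a survey. The normalising supremum was recently identified for uniform margins (Ansari, 2026) and studied for Gaussian ones (Schrott, 2026).

The numerator leads to a basic question of statistical optimal transport: how accurately can a Wasserstein distance be estimated? In high dimension, plugging in empirical measures gives the rate $n^{-1/d}$ (Fournier and Guillin, 2015). The rate improves when the two laws are far apart (Chizat et al., 2020; Manole and Niles-Weed, 2024).

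Liang (2019) and Niles-Weed and Rigollet (2022) showed that no estimator gains more than a logarithmic factor, the latter with the lower bound $(n\log n)^{-1/d}$. They asked whether this factor is real. It is for the total variation distance, where the best estimators behave as if the sample size were $n\log n$ (Valiant and Valiant, 2011; Jiao et al., 2018). The recent rates of Kato and Wang (2026) still contain the logarithmic gap. Faster rates are known when both laws are smooth (Niles-Weed and Berthet, 2022), but we know of no improvement on $n^{-1/d}$ for the 2-Wasserstein distance in high dimension when the sampled law is arbitrary.

In this paper, we show that the logarithm is real as soon as one of the two laws, $Q$, has a positive Hölder density. The other law, $P$, may be anything. With $h=(n\log n)^{-1/d}$ and $W=W_2(P,Q)$, we construct an estimator such that
$$
\mathbb E|\hat W_n-W|\le C\,(h+h^aW^{1-a})\qquad\text{for every }P. \tag{1}
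$$
Its relative error vanishes whenever $W/h\to\infty$, and a matching lower bound shows that $h$ is the right threshold. For $d\ge5$, it follows that the plug-in estimator is not minimax rate-optimal. The setting suits dependence coefficients, since the margins may well be regular while the joint law is singular.

Total variation is a sum of functions of one mass each, and its optimal estimators exploit this. The Wasserstein distance has no such form, and our main task is to find an approximate substitute. We use an unbalanced transport cost in the spirit of Liero et al. (2018), and a cut-off argument modelled on the IMS localisation formula (Cycon et al., 1987). We also use the linearisation of quadratic transport that is familiar from random matching (Caracciolo et al., 2014; Ambrosio et al., 2019; Goldman et al., 2021). The bias reduction is a version of the trigonometric approximation method of Lepski et al. (1999). The lower bound adapts the moment-matching arguments of Wu and Yang (2016) and Niles-Weed and Rigollet (2022) to a fixed reference law.

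Section 2 describes the setting. Section 3 develops the multiscale representation. Section 4 contains the estimator, the upper and lower bounds, and the application to dependence. Section 5 lists the questions that remain.

## 2. Wasserstein distances and dependence coefficients

Fix $d\ge3$, $\alpha\in(0,1]$ and $\Lambda\ge2$. Positive constants $c,C$ depend on these three numbers only and may change between occurrences. Estimators and tests may be randomised. Throughout, $n\ge3$ and $h=(n\log n)^{-1/d}$.

**Definition 2.1** (Regular laws). Let $\mathcal H_m$ be the set of laws on $[0,1]^m$ with a density $\kappa$ such that $\Lambda^{-1}\le\kappa\le\Lambda$ and $|\kappa(x)-\kappa(y)|\le\Lambda|x-y|^\alpha$.

Let $d=p+q$ with $p,q\ge1$, and let $\Gamma(\mu,\nu)$ be the set of couplings of $\mu\in\mathcal H_p$ and $\nu\in\mathcal H_q$. For $\pi\in\Gamma(\mu,\nu)$, put
$$
R(\pi)=\frac{W_2(\pi,\mu\otimes\nu)}{S(\mu,\nu)},\qquad S(\mu,\nu)=\sup_{\tilde\pi\in\Gamma(\mu,\nu)}W_2(\tilde\pi,\mu\otimes\nu).
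$$
The square of $R$ is the coefficient $\tilde{\mathfrak D}_2$ of Mordant and Segers (2022).

**Lemma 2.2.** *On $\mathcal H_p\times\mathcal H_q$, we have $c\le S\le\sqrt d$ and $|S(\mu,\nu)-S(\mu',\nu')|\le2W_2(\mu,\mu')+2W_2(\nu,\nu')$.*

*Proof of Lemma 2.2.* Let $\Delta=W_2(\mu,\mu')+W_2(\nu,\nu')$. By gluing, every element of $\Gamma(\mu,\nu)$ is within distance $\Delta$ of an element of $\Gamma(\mu',\nu')$, and conversely. The two products are also within distance $\Delta$. This gives the Lipschitz bound. The function $S$ is positive and the two classes are compact, whence $S\ge c$. The diameter of the cube gives $S\le\sqrt d$. ∎

*Remark 2.3* (From the cube to the torus). Multiply the coordinates of a random point of $[0,1]^d$ by independent random signs, divide by two, and view the result in $\mathbb T=\mathbb R^d/\mathbb Z^d$. Applied to two laws, this exactly halves their Wasserstein distance: symmetrising a coupling gives one inequality, and folding it back gives the other. A regular density keeps its bounds and stays Hölder. For the upper bounds, we may therefore work on $\mathbb T$, with geodesic distance $|x-y|$.

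## 3. A multiscale approach

In this section, $Q$ is a regular law on $\mathbb T$ with density $\kappa$. Section 3.1 splits $W_2^2(P,Q)$ into contributions from different scales. Section 3.2 localises each contribution in space, and Section 3.3 reduces it to a function of finitely many masses.

### 3.1. Definition and basic properties

For a bounded Borel function $\psi$, let $\psi^c(x)=\inf_y\{|x-y|^2-\psi(y)\}$. Given a length $\ell>0$, we write $\tau=\ell^2$ and $\lambda=\min(\ell,1)$.

**Definition 3.1** (Screened cost). For a finite measure $P$ on $\mathbb T$, put
$$
V_\tau(\psi)=\frac1{4\tau}\int\psi^2\,dQ,\qquad
J_\tau(\psi;P)=\int\psi^c\,dP+\int\psi\,dQ-V_\tau(\psi),
$$
$$
F_\tau(P)=\sup_{|\psi|\le\tau}J_\tau(\psi;P),\qquad I_\tau(P)=F_{4\tau}(P)-F_\tau(P).
$$

Clearly $0\le F_\tau\le F_{4\tau}$. We think of $I_\tau$ as the part of the transport cost that is due to scale $\ell$.

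**Proposition 3.2.**

(i) *The supremum is attained at a function $\psi=\psi^{cc}$ such that $\psi$ and $\psi^c$ are bounded by $\tau$ and $C\lambda$-Lipschitz. Moreover, $V_\tau(\psi)\le F_\tau(P)$.*

(ii) *If $P$ is a probability measure and $W=W_2(P,Q)$, then $F_\tau(P)\le\min(W^2,2\tau)$. If also $\tau\ge d$, then $W^2-F_\tau(P)\le CW^2/\tau$.*

(iii) *There is $c_1>0$ such that, if $F_\tau(P)\le c_1\lambda^{d+2}$, then $\psi$ maximises $J_\tau(\cdot\,;P)$ over all bounded Borel functions. In that case, with $g=1-\psi/(2\tau)$, the map $T(y)=y-\nabla\psi(y)/2$ pushes $gQ$ forward to $P$, and $\int|\nabla\psi|^2dQ\le8F_\tau(P)$.*

We use Kantorovich duality and the following result of McCann (2001). Suppose that $\psi=\psi^{cc}$ is a dual optimiser between an absolutely continuous measure $Q'$ on $\mathbb T$ and a measure of equal mass. Then $y-\nabla\psi(y)/2$ is the optimal map, and the optimal cost is $\frac14\int|\nabla\psi|^2dQ'$.

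*Proof of Proposition 3.2.* (i) If $|\psi|\le\tau$, then $|\psi^c|\le\tau$, and only points with $|x-y|^2\le\min(3\tau,d)$ matter in the infimum. Hence $\psi^c$ is $C\lambda$-Lipschitz. Replacing $\psi$ by $\psi^{cc}\ge\psi$ leaves $\psi^c$ unchanged. It cannot decrease $J_\tau$, because $u-u^2/(4\tau)$ increases on $[-\tau,\tau]$. The Arzelà–Ascoli theorem then yields a maximiser.

Write $F=F_\tau(P)$ and $V=V_\tau(\psi)$. For $u\in(0,1)$ we have $(u\psi)^c\ge u\psi^c$, so $F\ge u(F+V)-u^2V$. Thus $F\ge uV$, and we let $u\uparrow1$.

(ii) The first bound follows from duality and (i). For the second, take a Kantorovich potential $\psi=\psi^{cc}$ with $\int\psi\,dQ=0$. Then $|\psi|\le d/4$ and $\int|\nabla\psi|^2dQ=4W^2$. By Poincaré's inequality, $V_\tau(\psi)\le CW^2/\tau$.

(iii) If $\|\psi\|_\infty=\tau$, then $|\psi|\ge\tau/2$ on a ball of radius $c\lambda$, and so $F\ge V\ge c\lambda^{d+2}$. For small $c_1$, the constraint is therefore inactive, and $\psi$ is a global maximiser by concavity.

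Perturbing $\psi$ along segments shows that it also maximises $\psi'\mapsto\int\psi'^{\,c}dP+\int\psi'g\,dQ$. Here $\frac12\le g\le\frac32$, and adding constants shows that $gQ$ and $P$ have equal mass. McCann's theorem gives the map $T$ and the identity $F=\frac14\int|\nabla\psi|^2g\,dQ+V$. ∎

### 3.2. Localisation

Let $\theta\le\theta_0$, where $\theta_0$ is a sufficiently small constant, and assume $\ell\le1/\theta$.

If $\ell\le\theta/2$, partition $\mathbb T$ into cubes $B$ of side $\rho=1/\lfloor\theta/\ell\rfloor$, translated by a uniform random shift. We call these cubes *windows*, and put
$$
\eta=2\sqrt\theta,\qquad \omega_B(x)=\min\{1,\operatorname{dist}(x,B^c)/(\eta\rho)\}.
$$
If $\ell>\theta/2$, there is a single window $B=\mathbb T$, with $\rho=1$ and $\omega_B=1$. In both cases,
$$
\theta\ell\le\lambda\le\rho\le2\lambda/\theta. \tag{2}
$$
For a probability measure $P$, define
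$$
P_B=\omega_BP+(1-\omega_B)Q .
$$

**Proposition 3.3** (Localisation). *Let $t\in\{\tau,4\tau\}$. For every shift, $\sum_BF_t(P_B)\le(1+C\sqrt\theta)F_t(P)$. On average over the shift,*
$$
\mathbb E\Big|\sum_BF_t(P_B)-F_t(P)\Big|\le C\sqrt\theta\,F_t(P).
$$

*Proof of Proposition 3.3.* We may assume that $\ell\le\theta/2$. Then $t\le\eta^4\rho^2$, and therefore
$$
\frac{2|x-y|\,|u|}{\eta\rho}\le\eta|x-y|^2+\frac{\eta u^2}t\qquad(u\in\mathbb R). \tag{3}
$$

*Upper bound.* Let $\psi_B$ be optimal for $F_B=F_t(P_B)$, and put $V_B=V_t(\psi_B)\le F_B$. Define
$$
f=\sum_B\omega_B\psi_B^c,\qquad \psi=\sum_B\omega_B\psi_B,\qquad v=\max_B|\psi_B|\le t.
$$
Since $\psi_B^c+\psi_B\le0$, we have $\int f\,dP+\int\psi\,dQ\ge\sum_B(F_B+V_B)$. Further,
$$
f(x)+\psi(y)\le|x-y|^2+\sum_B\{\omega_B(y)-\omega_B(x)\}\psi_B(y)\le(1+\eta)|x-y|^2+\frac{\eta v(y)^2}t ,
$$
by (3) and because at most two terms of the sum are non-zero.

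The function $\psi'=(\psi-\eta v^2/t)/(1+\eta)$ thus satisfies $|\psi'|\le v$ and $\psi'^{\,c}\ge f/(1+\eta)$. As $V_t(v)\le\sum_BV_B$, we obtain
$$
(1+\eta)F_t(P)\ge\sum_B(F_B+V_B)-(1+5\eta)V_t(v)\ge(1-5\eta)\sum_BF_B .
$$

*Lower bound.* Now let $\psi$ be optimal for $F=F_t(P)$, and put $V=V_t(\psi)\le F$. Define
$$
\omega_B'(x)=\min\{1,(\operatorname{dist}(x,B^c)/(\eta\rho)-1)_+\},
$$
so that $\omega_B=1$ wherever $\omega'_B>0$. We claim that
$$
\omega_B'(x)\psi^c(x)+\omega'_B(y)\psi(y)\le(1+\eta)|x-y|^2+1_B(y)\,\eta\psi(y)^2/t .
$$
Indeed, the left side is at most $|x-y|^2+\{\omega'_B(y)-\omega'_B(x)\}\psi(y)$. For $y\in B$, use (3). For $y\notin B$, either $\omega'_B(x)=0$, or $|x-y|\ge\eta\rho$ and so $|\psi(y)|\le t\le\eta|x-y|^2$.

Hence $\psi_B'=1_B\,(\omega'_B\psi-\eta\psi^2/t)/(1+\eta)$ satisfies $|\psi'_B|\le1_B|\psi|$ and $(\psi_B')^c\ge\omega'_B\psi^c/(1+\eta)$. The expectation of $\sum_B\omega'_B(x)$ is a number $\gamma\in[1-C\eta,1]$ that does not depend on $x$. Using $\psi_B'$ as a competitor for $F_B$ gives
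$$
\mathbb E\sum_BF_B\ge\frac{\gamma(F+V)-4\eta V}{1+\eta}-V\ge(1-C\eta)F .
$$
Together with the upper bound, which holds for every shift, this proves the proposition. ∎

### 3.3. Reduction to finitely many masses

Subdivide the windows by a grid of mesh $s=\rho/\lceil\rho/(\theta^{2d+5}\lambda)\rceil$, so that $s\le\theta^{2d+5}\lambda$. Let $x_i$ be the nodes and $e_i$ the associated multilinear hat functions, which sum to one. The closure of a window contains $M\le C\theta^{-d(2d+6)}$ nodes. Letting $i$ range over these, define
$$
z_B(P)=\Big(\big(\textstyle\int e_i\,\omega_B\,dP\big)^{1/2}\Big)_i\in\mathbb R_+^M,\qquad K=\theta^{-2d-7}\tau .
$$

The next result says that $z_B(P)$ determines $I_\tau(P_B)$ up to a small multiple of the local cost. It is important that the error is proportional to that cost, however small the latter may be.

**Proposition 3.4.** *For all probability measures $P,P'$ and every window $B$,*
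$$
|I_\tau(P_B)-I_\tau(P'_B)|\le C_1\theta^{\alpha/2}\{F_{4\tau}(P_B)+F_{4\tau}(P'_B)\}+K|z_B(P)-z_B(P')|^2 ,
$$
*where $C_1$ depends only on $d,\alpha,\Lambda$.*

*Proof of Proposition 3.4.* Write $P_1=P_B$ and $P_2=P_B'$, and put
$$
E=F_{4\tau}(P_1)+F_{4\tau}(P_2),\qquad H=|z_B(P)-z_B(P')|,\qquad m=P_1(B)+P_2(B).
$$
By Young's inequality, it suffices to show that
$$
|I_\tau(P_1)-I_\tau(P_2)|\le C\theta^{\alpha/2}E+C\theta^{-d-3}\ell H\sqrt E. \tag{4}
$$

We begin with two estimates. Let $B^\lambda$ be the $\lambda$-neighbourhood of $B$. The function $\psi=-\lambda^21_{B^\lambda}$ satisfies $\psi^c\ge\lambda^21_B$. Using it in Definition 3.1 gives
$$
m\le E/\lambda^2+C\rho^d. \tag{5}
$$
Next, let $\Pi f=\sum_if(x_i)e_i$. Since $P_1-P_2=\omega_B(P-P')$, the Cauchy–Schwarz inequality yields
$$
\Big|\int f\,d(P_1-P_2)\Big|\le C\|f\|_\infty H\sqrt m+\Big|\int(f-\Pi f)\,d(P_1-P_2)\Big|. \tag{6}
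$$

*Case 1: $E>\theta^{d+4}\lambda^{d+2}$.* By (2) and (5), $m\le C\theta^{-2d-4}E/\lambda^2$. Let $t\in\{\tau,4\tau\}$ and $f=\psi^c$ with $|\psi|\le t$. Then $|f|\le4\tau$ and $|f-\Pi f|\le Cs\lambda$. By (6) and (2),
$$
|F_t(P_1)-F_t(P_2)|\le C\tau H\sqrt m+Cs\lambda m\le C\theta^{-d-3}\ell H\sqrt E+C\theta E .
$$
This gives (4).

*Case 2: $E\le\theta^{d+4}\lambda^{d+2}$.* Proposition 3.2(iii) applies to both measures, for every $t\in[\tau,4\tau]$. Let $\psi_j=\psi_{j,t}$, $g_j$ and $T_j$ be the objects it provides for $P_j$. With norms taken for Lebesgue measure,
$$
\|\psi_j\|_2^2\le C\tau E,\qquad\|\nabla\psi_j\|_2^2\le CE. \tag{7}
$$
On this range, $F_t(P_j)$ is an unconstrained supremum of affine functions of $1/t$. It is thus convex in $1/t$, with subgradient $-\frac14\int\psi_{j,t}^2dQ$. Hence
$$
I_\tau(P_j)=\int_\tau^{4\tau}\int\psi_{j,t}^2\,dQ\,\frac{dt}{4t^2}. \tag{8}
$$
It remains to estimate $u=\psi_1-\psi_2$ for fixed $t$.

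For smooth $\chi$, expand $\int\chi\,dP_j=\int\chi(T_j)\,g_j\,dQ$ by Taylor's formula. In view of (7),
$$
\int\chi\,d(P_j-Q)=-\frac12\int\Big(\frac{\chi\psi_j}t+\nabla\chi\cdot\nabla\psi_j\Big)dQ+O\Big(\big(\|D^2\chi\|_\infty+\ell^{-1}\|\nabla\chi\|_\infty\big)E\Big). \tag{9}
$$
The term in $\|\nabla\chi\|_\infty$ comes from replacing $g_j$ by $1$ in $\int\nabla\chi\cdot\nabla\psi_j\,g_j\,dQ$.

Let $\varrho$ be a standard even mollifier of radius $r=\theta\lambda$. Put $\bar u=u*\varrho$ and choose $\chi=\bar u*\varrho$. By (7),
$$
\|\chi\|_\infty\le Cr^{-d/2}\ell\sqrt E,\qquad
r^{-1}\|\nabla\chi\|_\infty+\|D^2\chi\|_\infty\le Cr^{-1-d/2}\sqrt E\le C\theta. \tag{10}
$$
The remainder in (9) is therefore $O(\theta E)$.

For $v\in L^2$, Hölder continuity gives $|(v\kappa)*\varrho-\kappa\,(v*\varrho)|\le Cr^\alpha\,|v|*\varrho$. Consequently,
$$
\int(v*\varrho*\varrho)\,v\,dQ\ge\int(v*\varrho)^2dQ-Cr^\alpha\|v\|_2^2 .
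$$
Apply this to $u$ and to its partial derivatives, and subtract the two identities (9). We find
$$
\|\bar u\|_2^2/\tau\le C\theta^\alpha E+C\Big|\int\chi\,d(P_1-P_2)\Big|. \tag{11}
$$

We bound the last integral by (6). Since $m\le C\rho^d$, the first term in (6) is at most
$$
C\theta^{-d}\ell H\sqrt E\le\theta E+C\theta^{-2d-1}\tau H^2 .
$$
For the second term, let $\zeta$ be $\chi-\Pi\chi$ multiplied by a $\lambda^{-1}$-Lipschitz cut-off with values in $[0,1]$ that equals one on $B$ and zero outside $B^\lambda$. Multilinear interpolation gives
$$
\|\zeta\|_\infty\le Cs^2\|D^2\chi\|_\infty,\qquad\|\nabla\zeta\|_\infty\le Cs\|D^2\chi\|_\infty .
$$
As $P_j-Q$ is carried by $B$,
$$
\int(\chi-\Pi\chi)\,d(P_j-Q)=\int\{\zeta(T_j)-\zeta\}\,g_j\,dQ+\int\zeta\,(g_j-1)\,dQ .
$$
Because $|T_j(y)-y|\le C\lambda$, both integrands vanish outside a set of volume $C\rho^d$. By the Cauchy–Schwarz inequality, (7) and (10), the right side is at most, in absolute value,
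$$
Cs\|D^2\chi\|_\infty\,\rho^{d/2}\sqrt E\le Cs\,r^{-1-d/2}\rho^{d/2}E\le C\theta E .
$$

Finally, $\|u-\bar u\|_2^2\le r^2\|\nabla u\|_2^2\le C\theta^2\tau E$. With (11), this gives
$$
\|u\|_2^2/\tau\le C\theta^\alpha E+C\theta^{-2d-1}\tau H^2 .
$$
By (7) and (8), $|I_\tau(P_1)-I_\tau(P_2)|\le C\sqrt E\,\sup_t\|u\|_2/\ell$, and (4) follows. ∎

**Theorem 3.5** (Local representation). *There are functions $\Psi_B:\mathbb R_+^M\to[0,\infty)$, not depending on $P$, such that $\sqrt{\Psi_B}$ is $\sqrt K$-Lipschitz and, for every probability measure $P$,*
$$
\mathbb E\Big|\sum_B\Psi_B(z_B(P))-I_\tau(P)\Big|\le C\theta^{\alpha/2}F_{4\tau}(P).
$$
*Moreover, $\sum_B\Psi_B(z_B(P))\le CF_{4\tau}(P)$ for every shift.*

*Proof of Theorem 3.5.* Put $\delta=C_1\theta^{\alpha/2}$ and
$$
\Psi_B(z)=\inf_{P'}\big\{I_\tau(P_B')+\delta F_{4\tau}(P_B')+K|z-z_B(P')|^2\big\}, \tag{12}
$$
the infimum being over probability measures. The expression in braces is continuous in $z$ and in the shift, so the infimum is Borel. Its square root is $\sqrt K$-Lipschitz in $z$, and hence so is $\sqrt{\Psi_B}$.

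At $z=z_B(P)$, the choice $P'=P$ gives $\Psi_B(z)\le I_\tau(P_B)+\delta F_{4\tau}(P_B)$. Proposition 3.4 gives $\Psi_B(z)\ge I_\tau(P_B)-\delta F_{4\tau}(P_B)$. Sum over $B$ and apply Proposition 3.3. ∎

## 4. Estimation of Wasserstein distances and dependence coefficients

We define the estimator in Section 4.1, bound its risk in Section 4.2, and prove the converse in Section 4.3. Section 4.4 treats the dependence coefficient. Three auxiliary lemmas are collected in Section 4.5.

### 4.1. Estimator

We observe $n$ independent draws from $P$, and $Q$ is known. Put
$$
\beta=4d^2+15d+7,\qquad b=\frac1{6(\beta+3)},\qquad a=\frac{\alpha b}2,\qquad L=b\log n .
$$
Let $\ell_k=2^kh$, $\tau_k=\ell_k^2$ and $\theta_k=\theta_02^{-bk}$ for $0\le k\le k^*$, where $k^*$ is the last index with $\ell_k\le h^{-b}$. If $\ell_k>1$, then $2^k>1/h$, so the condition $\ell_k\le1/\theta_k$ always holds. For $n$ below a constant, we simply return zero. Otherwise we move the data to the torus and proceed as follows.

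1. Draw $N\sim\operatorname{Poisson}(n/2)$ and keep the first $N$ observations. If $N>n$, return zero.
2. For each $k<k^*$, draw the windows for $(\ell_k,\theta_k)$. Give each observation $x$ the label $(B,i)$ with probability $e_i(x)\omega_B(x)$, and no label with the remaining probability.
3. In each window, estimate $\Psi_B(z_B(P))$ from the label counts by Lemma 4.7, with parameter $L$ and with $n/2$ in place of $n$.
4. Add these estimates over all windows and scales, and truncate the sum to $[0,d]$. Call the result $\hat F_n$, and take its square root.

The estimator has no tuning parameter that depends on $P$.

### 4.2. Upper bounds

**Theorem 4.1** (Risk of the estimator). *Let $d\ge3$ and $Q\in\mathcal H_d$. There is an estimator $\hat W_n\ge0$ such that, for every law $P$ on $[0,1]^d$ and with $W=W_2(P,Q)$,*
$$
\mathbb E|\hat W_n-W|\le C\,(h+h^aW^{1-a}).
$$

*Proof of Theorem 4.1.* We work on the torus, with $n$ large. The event $N>n$ has probability at most $e^{-cn}$, and $\hat F_n$ is bounded. We may thus assume that the data form a Poisson process with intensity $nP/2$. Given the windows of one scale, the label counts are then independent Poisson variables with means $(n/2)\,z_B(P)_i^2$.

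*Approximation error.* We have
$$
W^2=F_{\tau_0}(P)+\sum_{k<k^*}I_{\tau_k}(P)+\{W^2-F_{\tau_{k^*}}(P)\}.
$$
By Proposition 3.2(ii), the first term is at most $2h^2$ and the last is at most $Ch^{2b}W^2\le Ch^aW^{2-a}$. By Theorem 3.5, replacing the increments by their local representations costs, in expectation, at most
$$
C\sum_{k\ge0}2^{-ak}\min(W^2,4^kh^2)\le Ch^aW^{2-a}.
$$

*Bias.* Fix $k$ and condition on its windows, of which there are $\rho^{-d}$. Put
$$
x_k=\rho^{-d}\,\frac{KM^2}{nL},\qquad y_k=\frac{KM}n .
$$
By (2) and the values of $K$ and $M$,
$$
x_k\le C\theta_k^{-\beta}\ell_k^{2-d}h^d\le Ch^2\,2^{-k(d-2-\beta b)}\le Ch^2\,2^{-k/2}.
$$
Theorem 3.5 gives $\sum_B\Psi_B(z_B(P))\le CW^2$. By Lemma 4.7 and the Cauchy–Schwarz inequality, the bias at scale $k$ is at most $C(W\sqrt{x_k}+x_k)$. The sum over $k$ is at most $C(hW+h^2)$.

*Variance.* Since $2^k\le n$ and $\ell_k\le n^b$, we have $y_k\le Cn^{-1+(\beta+2)b}$. Also $\rho^{-d}y_k\le Lx_k$. The windows contribute independently, so by Lemma 4.7 the variance at scale $k$ is at most
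$$
Ce^L\,(W^2y_k+\rho^{-d}y_k^2)\le Cn^{-5/6}(W^2+h^2)\log n .
$$
There are $O(\log n)$ scales and $1/d<5/12$. The standard deviations therefore add up to at most $C(hW+h^2)$.

As $hW\le h^2+h^aW^{2-a}$, we have shown that
$$
\mathbb E|\hat F_n-W^2|\le C(h^2+h^aW^{2-a}).
$$
If $W\ge h$, use $|\hat F_n^{1/2}-W|\le|\hat F_n-W^2|/W$. If $W<h$, use $|\hat F_n^{1/2}-W|\le|\hat F_n-W^2|^{1/2}$. Doubling the estimate returns us to the cube. ∎

For the empirical measure $P_n$, we always have $W_2(P_n,Q)\ge cn^{-1/d}$, because $n$ balls of radius $cn^{-1/d}$ carry at most half the mass of $Q$. The plug-in estimator thus has risk at least $cn^{-1/d}$ at $P=Q$. The following corollary beats this rate uniformly.

**Corollary 4.2** (The plug-in rate is not minimax). *Let $d\ge5$ and $Q\in\mathcal H_d$. There is an estimator $\tilde W_n$ such that*
$$
\sup_P\mathbb E|\tilde W_n-W_2(P,Q)|\le Cn^{-1/d}(\log n)^{-a/(2d)} .
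$$

*Proof of Corollary 4.2.* Let $\check W_n=W_2(P_n,Q_n)$, where $Q_n$ is the empirical measure of $n$ simulated draws from $Q$. For $d\ge5$ and all laws on the cube, $\mathbb E|\check W_n^2-W^2|\le Cn^{-2/d}$ (Chizat et al., 2020, Theorem 2). Put $t=n^{-1/d}(\log n)^{a/(2d)}$ and
$$
\tilde W_n=\min(\hat W_n,t)+(\check W_n-t)_+ .
$$
The map $x\mapsto(\sqrt x-t)_+$ is $1/(2t)$-Lipschitz. The second term therefore estimates $(W-t)_+$ with risk at most $Cn^{-2/d}/t$.

The first term differs from $\min(W,t)$ by at most $|\hat W_n-W|$ if $W\le2t$, and by at most $2t|\hat W_n-W|/W$ if $W>2t$. In both cases, Theorem 4.1 bounds its risk by $Ch^at^{1-a}$. Both risk bounds are of the stated order or smaller. ∎

### 4.3. Lower bounds

**Theorem 4.3** (Lower bound). *Let $d\ge3$ and $Q\in\mathcal H_d$. For all large $n$, there is $\varepsilon_n\in[ch,h]$ such that every test $\varphi$ based on $n$ observations satisfies*
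$$
\sup_{W_2(P,Q)\le\varepsilon_n/4}\mathbb E_P\varphi+\sup_{\varepsilon_n\le W_2(P,Q)\le h}\mathbb E_P(1-\varphi)\ge\tfrac12 .
$$
*In particular, every estimator of $W_2(P,Q)$ has maximal risk at least $ch$ over $\{P:W_2(P,Q)\le h\}$.*

*Proof of Theorem 4.3.* Let $A$ be a large constant and let $J=\lceil2\log_2n\rceil$. Take a grid on $[0,1]^d$ with hat functions $e_i$ and mesh $s\in[c_Ah/2,c_Ah]$. The small constant $c_A$ is chosen after $A$, and the other constants below do not depend on $A$.

Under prior $j\in\{0,1\}$, let the $\xi_i$ be independent copies of the variable $\xi^{(j)}$ of Lemma 4.8. Define
$$
g=\sum_i\xi_ie_i,\qquad Z=\int g\,dQ,\qquad P_\xi=gQ/Z .
$$
The variable $Z$ has mean one and variance at most $Cs^d$. We may therefore restrict attention to the event $Z\ge3/4$.

*Separation.* Let $g_k$ be as in Lemma 4.9. For a dyadic cube $D$, the variance of $\int_Dg\,dQ$ is at most $Cs^dQ(D)$. Hence $\mathbb E\|g_k-1\|_2^2\le C(2^ks)^d$. Also, $\mathbb E\|g-1\|_1\le\mathbb E|\xi^{(j)}-1|$. Apply Lemma 4.9 with $2^{-k_0}$ of order $us$, where $u\ge1$. Since $d\ge3$,
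$$
\mathbb E\big[W_2(P_\xi,Q)\,1\{Z\ge3/4\}\big]\le Cs\,\big\{u\,(\mathbb E|\xi^{(j)}-1|)^{1/2}+u^{-1/2}\big\}.
$$
Under prior 0, the choice $u=A^{1/3}$ gives the bound $CA^{-1/6}s$. Under prior 1, the choice $u=1$ gives $Cs$.

Under prior 1, each grid cell has $\xi_i=0$ at all its corners with probability at least $3^{-2^d}$. By Chebyshev's inequality, a fixed positive proportion of the cells have this property, with probability tending to one. Such a cell has no $P_\xi$-mass, so the $Q$-mass of its central subcube of side $s/2$ must travel at least $s/4$. Thus $W_2(P_\xi,Q)\ge c_2s$ for a constant $c_2>0$.

Set $\varepsilon_n=c_2s$. For $A$ large and $c_A$ small, Markov's inequality shows that each prior gives probability at least $0.9$ to the corresponding hypothesis.

*Indistinguishability.* Given $\xi$, a Poisson process with intensity $2ngQ$ consists of independent draws from $P_\xi$. With probability tending to one, it contains at least $n$ of them. It can be generated, without further knowledge of $\xi$, from independent counts $N_i$ with Poisson means $U_i=2n\xi_i\int e_i\,dQ$.

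For $c_A$ small, $U_i\le4n\Lambda s^dAJ^2\le J/(4e)$. The first $J$ moments of $U_i$ agree under the two priors. Expanding $e^{-U_i}U_i^k/k!$ in powers of $U_i$ and summing over $k$, we see that the two laws of $N_i$ are at total variation distance at most
$$
\sum_{m>J}\frac{2^m(J/4e)^m}{m!}\le2^{-J}\le n^{-2}.
$$
There are $O(n\log n)$ nodes, so the two laws of the process are at distance $o(1)$. The sum of the two errors is therefore at least $0.8-o(1)$. The claim on estimators follows by thresholding at $5\varepsilon_n/8$ and using Markov's inequality. ∎

Theorems 4.1 and 4.3 show that the minimax risk over $\{P:W_2(P,Q)\le uh\}$ has exact order $h$, for every fixed $u\ge1$. They also determine the number of observations needed for a given relative accuracy.

**Corollary 4.4** (Sharp sample size). *Fix $d\ge3$, $Q\in\mathcal H_d$ and $\delta\in(0,1/4]$. Let $n(\varepsilon)$ be the smallest sample size for which some estimator $\hat W$ satisfies*
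$$
\Pr\{|\hat W-W|\le\delta\max(W,\varepsilon)\}\ge0.9\qquad\text{for every }P .
$$
*As $\varepsilon\downarrow0$, the quantity $n(\varepsilon)$ has exact order $\varepsilon^{-d}/\log(1/\varepsilon)$.*

*Proof of Corollary 4.4.* If $h\le\varepsilon$, the risk in Theorem 4.1 is at most $C(h/\varepsilon)^a\max(W,\varepsilon)$. By Markov's inequality, it suffices that $h\le c\delta^{1/a}\varepsilon$. Conversely, if $\varepsilon\le\varepsilon_n$, then thresholding such an estimator at $5\varepsilon_n/8$ would contradict Theorem 4.3. ∎

### 4.4. The dependence coefficient

We now observe $n$ draws from a law $\pi$ whose margins $\mu\in\mathcal H_p$ and $\nu\in\mathcal H_q$ are unknown. The joint law itself is unrestricted.

**Theorem 4.5** (Estimation of the dependence coefficient). *Let $d=p+q\ge3$.*

(i) *There is an estimator such that $\mathbb E|\hat R_n-R(\pi)|\le C\{h+h^aR(\pi)^{1-a}\}$ for all such $\pi$. Here $a$ is the exponent of Theorem 4.1.*

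(ii) *If $d\ge5$, there is an estimator with maximal risk at most $Cn^{-1/d}(\log n)^{-a/(2d)}$.*

(iii) *If $\alpha<1/2$ and $n$ is large, every estimator has maximal risk at least $ch$, even over the laws with $R(\pi)\le Ch$.*

*Proof of Theorem 4.5.* (i) and (ii). By Theorem 1 of Niles-Weed and Berthet (2022), a law in $\mathcal H_m$ can be estimated with expected $W_2$-error at most $Cn^{-(1+\alpha)/(m+2\alpha)}$ if $m\ge3$, and at most $Cn^{-1/2}\log n$ if $m\le2$. For $m\le d$, both bounds are at most $Ch$.

Apply this result to the first half of the sample, and project the estimates onto finite $h$-nets of $\mathcal H_p$ and $\mathcal H_q$. This gives regular laws $\hat\mu,\hat\nu$ such that $\Delta=W_2(\hat\mu,\mu)+W_2(\hat\nu,\nu)$ has expectation at most $Ch$. The law $\hat\mu\otimes\hat\nu$ is regular with constant $2\Lambda^2$.

Apply Theorem 4.1 or Corollary 4.2 to the second half of the sample, with this reference law, and divide the result by $S(\hat\mu,\hat\nu)$. By Lemma 2.2 and the triangle inequality,
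$$
\big|W_2(\pi,\hat\mu\otimes\hat\nu)/S(\hat\mu,\hat\nu)-R(\pi)\big|\le C\Delta .
$$
Both claims follow, using Jensen's inequality for the term of exponent $1-a$.

(iii) Use the priors of Theorem 4.3 with $Q=\mu_0\otimes\nu_0$ uniform. The hat functions factorise. The first margin $\mu_\xi$ of $P_\xi$ therefore has density $Z^{-1}\sum_i\bar\xi_ie_i$, where the $e_i$ are now $p$-variate and the $\bar\xi_i$ are independent weighted averages of the $\xi$'s, with weights at most $s^q$.

By Hoeffding's inequality, $\max_i|\bar\xi_i-1|\le s^{1/2}J^3$ with probability tending to one. The density then tends to one uniformly, and its Hölder seminorm is $O(s^{1/2-\alpha}J^3)$. Hence $\mu_\xi\in\mathcal H_p$ for large $n$.

Next, apply Lemma 4.9 in dimension $p$ to $g=\sum_i\bar\xi_ie_i$, with $2^{-k_0}$ of order $s$. Now $\mathbb E\|g-1\|_1\le Cs^{q/2}$ and $\mathbb E\|g_k-1\|_2^2\le Cs^q(2^ks)^p$. Since $p+q\ge3$, we obtain $W_2(\mu_\xi,\mu_0)=o(s)$ in probability. The same arguments apply to the second margin.

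By Lemma 2.2, $R(P_\xi)=W_2(P_\xi,Q)/S(\mu_0,\nu_0)+o(s)$ in probability. The two priors thus separate the values of $R$ by a constant multiple of $h$, and the proof of Theorem 4.3 applies. ∎

*Remark 4.6* (Two samples). The argument for (i) and (ii), with $m=d$, shows that Theorem 4.1 and Corollary 4.2 remain valid when $Q\in\mathcal H_d$ is unknown and is observed through a second sample of size $n$.

### 4.5. Additional lemmas

The first lemma provides the gain in sample size. It converts Poisson counts exactly into Gaussian observations, and then removes most of the noise by deconvolution.

**Lemma 4.7** (Bias reduction). *Let $N_i\sim\operatorname{Poisson}(nz_i^2)$, $1\le i\le M$, be independent. Let $\Psi\ge0$ be a function on $\mathbb R_+^M$ whose square root is $\sqrt K$-Lipschitz. For every $L\ge1$, there is an estimator $\hat\Psi$ such that, for all $z\in\mathbb R_+^M$,*
$$
|\mathbb E\hat\Psi-\Psi(z)|\le C\{\sqrt{\Psi(z)x}+x\},\qquad\operatorname{Var}\hat\Psi\le Ce^L\{\Psi(z)y+y^2\},
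$$
*where $x=KM^2/(nL)$, $y=KM/n$, and $C$ is an absolute constant.*

*Proof of Lemma 4.7.* Given the counts, draw independent $Y_i\in\mathbb R^2$ with $|Y_i|^2\sim\operatorname{Gamma}(N_i+1,1)$. By the Poisson mixture representation of the non-central chi-square law, $|Y_i|$ is distributed as $|v_i+G_i|$. Here $v_i=(\sqrt n\,z_i,0)$ and the $G_i\sim\mathcal N_2(0,I_2/2)$ are independent.

For $w\in(\mathbb R^2)^M$, put $\Theta(w)=\Psi(|w_1|/\sqrt n,\dots,|w_M|/\sqrt n)$. Then $\Theta(v)=\Psi(z)$ and
$$
|\Theta(v+w)-\Theta(v)|\le2\sqrt{\Psi(z)K/n}\;|w|+K|w|^2/n. \tag{13}
$$

Fix a radial Schwartz probability density $\phi$ on $\mathbb R^2$ whose Fourier transform is supported in the unit disc. For $t\ge1$, define the radial function $\phi_t^\sharp$ by
$$
\widehat{\phi_t^\sharp}(u)=\hat\phi(u/t)\,e^{|u|^2/4}.
$$
It integrates to one, and its convolution with the law of $G_i$ is $t^2\phi(t\,\cdot)$. Bounding the derivatives of its Fourier transform up to order six gives
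$$
\int(1+|w|^2)\,|\phi_t^\sharp(w)|\,dw\le e^{C_2t^2} \tag{14}
$$
for an absolute constant $C_2$.

If $L\le2C_2M$, take $\hat\Psi=\Theta(Y)$. Both claims follow from (13) with $w=G$, as $\mathbb E|G|^2=M\le2C_2M^2/L$ and $\mathbb E|G|^4\le CM^2$.

Otherwise, put $t^2=L/(2C_2M)$ and $\hat\Psi=\{\Theta*(\phi_t^\sharp)^{\otimes M}\}(Y)$. This depends on the moduli $|Y_i|$ only, so we may replace $Y$ by $v+G$. Its expectation is $\mathbb E\,\Theta(v+X/t)$ with $X\sim\phi^{\otimes M}$. Since $\mathbb E|X/t|^2\le CM^2/L$, inequality (13) gives the bound on the bias. By (13) and (14),
$$
|\hat\Psi-\Psi(z)|\le Ce^{C_2t^2M}\Big\{\sqrt{\Psi(z)K/n}\,(|G|+\sqrt M)+K(|G|^2+M)/n\Big\}.
$$
As $C_2t^2M=L/2$, taking second moments gives the bound on the variance. ∎

**Lemma 4.8** (Matching moments). *For all sufficiently large $A$ and every integer $J\ge1$, there are random variables $\xi^{(0)},\xi^{(1)}$ with values in $[0,2AJ^2]$, mean one, variance at most $C$, and the same first $J$ moments, such that*
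$$
\mathbb E|\xi^{(0)}-1|\le C/A,\qquad\Pr(\xi^{(1)}=0)\ge1/3 .
$$
*The constant $C$ is absolute.*

*Proof of Lemma 4.8.* Let $\mathcal A=\{A/2\}\cup\{Aj^2:1\le j\le J\}$. On the set $\{0,1,2\}\cup\mathcal A$, define the signed measure
$$
\sigma(x)=\prod_{u\in\mathcal A}(-u)\Big/\prod_{x'\ne x}(x-x').
$$
It is a multiple of a divided difference, so it annihilates all polynomials of degree at most $J$.

Its values at $0,1,2$ are $\frac12,-1,\frac12$, up to errors $O(1/A)$. For $x\in\mathcal A$,
$$
|\sigma(x)|=\frac1{(x-1)(x-2)}\prod_{u\in\mathcal A\setminus\{x\}}|1-x/u|^{-1}.
$$
This is at most $Cx^{-2}$ for $x=A/2$. For $x=Aj^2$ it is at most $Cx^{-2}j^{-2}$, because the point $u=A/2$ contributes a factor $1/(2j^2-1)$ and
$$
\prod_{i\le J,\ i\ne j}|1-j^2/i^2|=\frac{(J+j)!\,(J-j)!}{2\,(J!)^2}\ge\frac12 .
$$
Hence $\sum_{x\in\mathcal A}x^2|\sigma(x)|\le C$ and $\sum_{x\in\mathcal A}x|\sigma(x)|\le C/A$.

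The negative and positive parts of $\sigma$ have a common mass $1+O(1/A)$. After normalisation, they have a common mean $1+O(1/A)$. Dividing the corresponding random variables by this mean yields $\xi^{(0)}$ and $\xi^{(1)}$, respectively. ∎

**Lemma 4.9** (A dyadic bound). *Let $Q\in\mathcal H_m$ with $m\le d$, and let $g\ge0$ with $Z=\int g\,dQ\ge1/2$. Let $g_k$ be the conditional expectation of $g$ under $Q$ given the dyadic cubes of side $2^{-k}$. For every $k_0\ge1$, with norms taken for $Q$,*
$$
W_2(gQ/Z,Q)\le C\,2^{-k_0}\|g-1\|_1^{1/2}+C\sum_{k=1}^{k_0}2^{-k}\|g_k-1\|_2 .
$$

*Proof of Lemma 4.9.* To pass from $gQ$ to $g_{k_0}Q$, it suffices to move a mass of at most $\|g-1\|_1$ within cubes of side $2^{-k_0}$. This gives the first term.

By Peyre (2018, Theorem 1), $W_2(fQ,Q)\le2\|f-1\|_{-1}$ for every probability density $f$ with respect to $Q$, where
$$
\|v\|_{-1}=\sup\Big\{\int\chi v\,dQ:\|\nabla\chi\|_2\le1\Big\}.
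$$
Write $g_{k_0}-Z=\sum_{k=1}^{k_0}(g_k-g_{k-1})$. The $k$-th summand has mean zero on each dyadic cube of side $2^{1-k}$, and its $L^2$ norm is at most $\|g_k-1\|_2$. Poincaré's inequality on these cubes gives $\|g_k-g_{k-1}\|_{-1}\le C2^{-k}\|g_k-1\|_2$. ∎

## 5. Discussion

We have shown that the enlargement of the sample size from $n$ to $n\log n$, known for total variation, also occurs for the 2-Wasserstein distance to a regular law. The threshold for estimation with small relative error is $(n\log n)^{-1/d}$, and for $d\ge5$ the plug-in estimator is suboptimal even in the worst case. The quadratic cost and the regularity of $Q$ enter most directly in (9) and (11). There, the response of the potential at large scales is linear and does not see the fine structure of $P$.

Our results do not determine the global minimax rate. For $d\ge5$, it lies between $(n\log n)^{-1/d}$ and $n^{-1/d}(\log n)^{-a/(2d)}$. The exponent $a$ is small, and we have not tried to optimise it. A version of (1) with $a=1$ would close the gap.

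Far from the reference law, we do not improve on the rate $n^{-2/d}$ for the squared distance. Doing so would require an analogue of Proposition 3.4 around an arbitrary optimal map. The Gaussian reference law, which underlies the coefficient $\tilde{\mathfrak D}_1$ of Mordant and Segers (2022), is not covered either, since its support is unbounded.

Finally, the estimator is a theoretical construction, as the functions (12) are defined by optimisation over measures. A version that can be computed efficiently, together with a limit law for it, would be needed for inference in practice.
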